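\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[a4paper,vmargin={2cm,2cm},hmargin={2.25cm,2.25cm}]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\ito}{\mathbf{n}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bT}{\boldsymbol{\mathcal{T}}}
\newcommand{\bS}{\boldsymbol{\mathcal{S}}}
\newcommand{\bM}{\boldsymbol{\mathcal{M}}}
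\newcommand{\bA}{\boldsymbol{\mathcal{A}}}
\newcommand{\CRT}{\boldsymbol{\mathcal{T}}^{\,\bullet}_{2\ex}}
\newcommand{\dghp}{d^{\,\bullet}_{\mathrm{GHP}}}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{The optimal coupling rate for R\'emy's diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R\'emy's diffusion is a local growth process on real trees introduced by Curien and Marzouk, who proved that, once rescaled, it converges in law to the Brownian Continuum Random Tree (CRT).
We show that two such diffusions, started from arbitrary trees of the same mass, can be coupled to remain forever at \emph{bounded} distance \emph{before any rescaling}.
The rescaled tree thus approaches a Brownian CRT at speed $t^{-1/2}$, almost surely and in $L^p$ for small $p$, and this speed is optimal. Exponential ergodicity in logarithmic time follows.
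We also give a direct proof that the CRT is invariant, and an explicit spectral gap at the resampling instants.
\end{abstract}

\tableofcontents

\section{Introduction}

This work is about the speed at which R\'emy's diffusion forgets its initial tree. We begin with a short description of the process and of what is known about its long-time behaviour. We then state our results and compare them with earlier work.

\subsection{From R\'emy's algorithm to continuum tree growth}

R\'emy's algorithm~\cite{Rem85} grows a uniform binary tree by inserting one leaf at a time next to a uniformly chosen vertex. In the version of Bacher, Bodini, and Jacquot~\cite{BBJ17}, consecutive insertions typically take place close to one another. Curien and Marzouk~\cite{CM26} showed that this version has a scaling limit, called \textbf{R\'emy's diffusion}.

Its states are \textbf{marked trees} $\bT=(\cT,d,\mu,\rho,x)$, that is, compact real trees with a finite mass measure $\mu$, a root $\rho$, and a mark $x$. We write $\Ht(a)=d(\rho,a)$ for the height of a point, $\Ht(\bT)$ for the maximal height, and
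\[\alpha\cdot\bT=(\cT,\alpha d,\alpha^2\mu,\rho,x)\qquad(\alpha>0).\]
The height of the mark follows a Brownian motion. New branches are created when it goes up, and the path it travels when it goes down has its length doubled. Mass is produced at unit rate. When the mark reaches the root, it is \textbf{resampled} according to the mass measure. Section~\ref{sec:prelim} contains the precise definition. As in~\cite{CM26}, \emph{the initial mark is always assumed to differ from the root}.

Let $(\bT_t)_{t\ge0}$ be this process started from a tree of mass $1$, and let
\[\bS_t=\frac1{\sqrt{1+t}}\cdot\bT_t\]
be its rescaled version, which has mass $1$. Let $\CRT$ be Aldous' Brownian CRT~\cite{Ald93}, coded by twice the normalised Brownian excursion $\ex$, with a mark sampled from its mass measure. We call $\sqrt m\cdot\CRT$ a \textbf{marked CRT of mass $m$}. The unique ergodicity theorem~\cite[Theorem~1.2]{CM26} states that, for every initial tree,
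\begin{equation}\label{eq:CM}
\bS_t\xrightarrow[t\to\infty]{(d)}\CRT
\end{equation}
for the marked Gromov--Hausdorff--Prokhorov distance $\dghp$.

No rate is given there. The proof compares $\bT_t$ with a large Brownian subtree, joined to the root by a segment whose length doubles at each resampling. Since the $n$'th resampling occurs at time $\e^{2n+o(n)}$, this segment has length $t^{(\log 2)/2+o(1)}$ at time $t$. After rescaling, that comparison therefore leaves an error of order $t^{-0.153\ldots}$ at least.

\subsection{Coupling at bounded distance}

The dynamics never removes anything, and it keeps doubling lengths. Our main result shows that the discrepancy between two copies can nevertheless be prevented from growing.

\begin{thm}[Coupling at bounded distance]\label{thm:coupling}
There exist universal constants $p_0\in(0,1/2)$ and $C<\infty$ with the following property. Let $\bT_0$ and $\bT'_0$ be two marked trees of mass $1$, possibly random, and set $D=\max(1,\Ht(\bT_0),\Ht(\bT'_0))$. One can construct R\'emy's diffusions started from these two trees, together with finite random variables $\Sigma\ge0$ and $Z\ge\sqrt{1+\Sigma}$, in such a way that
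\[\E[Z^{p_0}]\le C\,\E[D^{p_0}]\]
and, almost surely:
\begin{enumerate}[label=\textup{(\roman*)}]
\item After time $\Sigma$, the two marks have the same height and the same resampling instants. For every $t\ge\Sigma$, the trees $\bT_t$ and $\bT'_t$ have a common subtree which contains the root, the mark, and all the mass created after time $\Sigma$.
\item For all $t\ge0$ simultaneously,
\[\dghp(\bT_t,\bT'_t)\le Z^2\qquad\text{and}\qquad\dghp(\bS_t,\bS'_t)\le\frac{Z}{\sqrt{1+t}}.\]
\end{enumerate}
\end{thm}

If $\bT'_0$ is a marked CRT, then so is $\bS'_t$ for every $t$. Theorem~\ref{thm:coupling} then gives~\eqref{eq:CM} with the almost sure rate $t^{-1/2}$. The next result shows that neither the dependence on $t$ nor that on $D$ can be improved. For $p>0$, let $W_p(\bS_t,\CRT)$ be the infimum of $\E[\dghp(\bS_t,\CRT)^p]^{1/p}$ over all couplings of these two random trees.

\begin{thm}[Optimal rate of convergence]\label{thm:rate}
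There is a universal constant $C$ such that, for all $p\in(0,p_0]$, $D\ge1$, and $t\ge0$,
\begin{equation}\label{eq:twosided}
\frac{2^{-1/p}}{68}\,\frac{D}{\sqrt{1+t}}\;\le\;\sup_{\bT_0}W_p(\bS_t,\CRT)\;\le\;C\,\frac{D}{\sqrt{1+t}},
\end{equation}
where the supremum is over the initial trees with mass $1$ and height at most $D$.

Moreover, suppose that $\bT_0$ has two points of height at least $r>0$ whose ancestral lines meet only at the root. Then for all $t\ge0$ and $\varepsilon>0$, and for every coupling,
\begin{equation}\label{eq:lower}
\P\Bigl(\dghp(\bS_t,\CRT)<\frac{\varepsilon r}{\sqrt{1+t}}\Bigr)\le34\,\varepsilon.
\end{equation}
\end{thm}

The initial trees to which~\eqref{eq:lower} applies are dense, since one can always graft a short segment at the root. For none of them can a coupling achieve the rate $o(t^{-1/2})$, even with positive probability.

The rescaled process is homogeneous in the time variable $\log(1+t)$. In this variable the following bounds decay exponentially.

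\begin{cor}[Exponential ergodicity]\label{cor:expo}
There is a universal constant $C$ such that the following holds for all $t\ge0$ and every initial tree with mass $1$ and height at most $D$, where $D\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $1$-Lipschitz function $f$ from marked trees to $[0,1]$,
\[\bigl|\E[f(\bS_t)]-\E[f(\CRT)]\bigr|\le C\Bigl(\frac{D^2}{1+t}\Bigr)^{p_0/2}.\]
\item Consider the matrix of distances between the root, the mark, and $k\ge1$ independent points sampled from the mass measure. Its laws in $\bS_t$ and in $\CRT$ are at total variation distance at most $C\,(kD^2/(1+t))^{p_0/2}$.
\end{enumerate}
\end{cor}

The exponent $p_0$ produced by our proof is small and we have not computed it. We do not know whether the upper bound in~\eqref{eq:twosided} extends to $p=1$, and we do not claim that the exponent in Corollary~\ref{cor:expo} is optimal.

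In~\cite{CM26}, the invariance of the CRT is obtained by passing to the limit in the discrete chain, and a proof in the continuum is left open (see the discussion of Equation~(1.2) there). We give one in Proposition~\ref{prop:invariance}, so that no discrete approximation is used in this paper. It also leads to a mixing estimate with an explicit constant. Let $\xi_1<\xi_2<\dots$ be the resampling instants and let $\xi_0=0$.

\begin{thm}[Spectral gap at the resampling instants]\label{thm:gap}
If $\bT_0=\CRT$, then $(\bS_{\xi_n})_{n\ge0}$ is a stationary Markov chain. For all square-integrable functions $f_1,f_2$ and all $n\ge0$,
\[\Cov\bigl(f_1(\bS_0),f_2(\bS_{\xi_n})\bigr)^2\le\Bigl(\frac23\Bigr)^n\Var\bigl(f_1(\CRT)\bigr)\Var\bigl(f_2(\CRT)\bigr).\]
\end{thm}

Here is the idea behind Theorem~\ref{thm:coupling}. Between two resamplings, the dynamics only acts on the ancestral line of the mark, which is a segment. Hence, once the two marks have the same height, we can grow identical copies of everything that comes next, however different the two trees may be. This works until a resampling picks a point older than the meeting time. There are only $O(1)$ resamplings on average between the times $t$ and $2t$, and each of them picks such a point with probability $O(1/t)$. With positive probability this never happens. If it does happen, we start again.

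\subsubsection*{Related dynamics and couplings}

Other Markov processes preserving the Brownian CRT include root growth with regrafting, due to Evans, Pitman, \&~Winter~\cite{EPW06}, and the Aldous diffusion, constructed by L\"ohr, Mytnik, \&~Winter~\cite{LMW20} and by Forman, Pal, Rizzolo, \&~Winkel~\cite{FPRW23}. A monotone local growth was found by Caraceni, Curien, Fleurat, \&~Twigt~\cite{CCFT26}. For R\'emy's diffusion, we are not aware of any convergence result beyond~\eqref{eq:CM}.

The use of an asymptotic coupling, in the sense of Hairer, Mattingly, \&~Scheutzow~\cite{HMS11}, for this process is due to~\cite{CM26}; the coupling built here is a different one. Deriving a rate from repeated coupling attempts is a standard scheme, see for instance Hairer~\cite{Hai02}. Making two copies agree on a longer and longer recent past is classical for chains with long memory, see Bressaud, Fern\'andez, \&~Galves~\cite{BFG99}. What is specific to our setting is that matching a single real number is enough to start such an agreement, and that the necessary estimates hold uniformly over all trees.

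\section{Preliminaries on the continuum dynamics}\label{sec:prelim}

In this section we recall the construction of~\cite[Section~3]{CM26}. We then prove two estimates that hold for every initial tree.

\subsection{Continuum trees}

We refer to~\cite{LG05} for background. A continuous function $h\colon[0,\zeta]\to\R$ \textbf{codes} a real tree $\cT_h$, the quotient of $[0,\zeta]$ by the pseudo-distance $h(s)+h(t)-2\min_{[s,t]}h$. This tree is rooted at the image of a minimum of $h$ and carries the image of the Lebesgue measure. In any rooted tree, $\llbracket a,b\rrbracket$ is the segment between $a$ and $b$, and $a\wedge b$ is their last common ancestor.

The \textbf{distortion} of a correspondence $\mathcal C$ between two trees is the supremum of $|d(a,b)-d'(a',b')|$ over $(a,a'),(b,b')\in\mathcal C$. The distance $\dghp(\bT,\bT')$ is the infimum of the $\lambda>0$ for which one can find:
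\begin{itemize}
\item a correspondence $\mathcal C$ containing $(\rho,\rho')$ and $(x,x')$, with distortion at most $2\lambda$;
\item a measure $\nu$ on $\cT\times\cT'$ whose marginals satisfy $\|\nu_1-\mu\|+\|\nu_2-\mu'\|+\nu(\mathcal C^c)\le\lambda$, in total variation norm.
\end{itemize}

\subsection{Gluing, stretching, and birth times}

\subsubsection*{Without resampling}

Let $\bT$ be a marked tree. Let $g\colon[0,\zeta]\to\R$ be continuous, with $g(0)=0$ and $\delta:=-\min g\le\Ht(x)$. Set
\[\hat g(u)=2g(u)-\min_{[u,\zeta]}g.\]
In the tree coded by $\hat g$, the segment from the image of $0$ down to the root has length $2\delta$. In $\cT$, take the segment of length $\delta$ that goes down from $x$, and double all lengths along it. The tree $\Phi(\bT,g)$ is obtained by identifying these two segments and adding the two mass measures. It is rooted at $\rho$ and marked at the image of $\zeta$. We call the image of $u\in(0,\zeta]$ the point \textbf{born at time $u$}, and we keep the same names for the points of $\cT$.

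We shall use four properties. The first three are immediate from the definition, and the last one is the semi-group property of~\cite[Section~3.2]{CM26}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P:new} The point born at time $u$ has height $\Ht(x)+\hat g(u)\ge\Ht(x)+g(u)$. In particular the new mark has height $\Ht(x)+g(\zeta)$.
\item\label{P:old} The genealogy of the points of $\cT$ is unchanged, and the height of each of them increases by an amount in $[0,\delta]$.
\item\label{P:local} Let $\cN$ be a closed subtree of $\cT$ containing $\rho$ and $x$. The points of $\cN$ and the newborn points form a closed subtree of $\Phi(\bT,g)$, which is $\Phi(\cN,g)$ as a rooted and marked metric space. The distance from a point of $\cT$ to this subtree equals its former distance to $\cN$.
\item\label{P:semi} Applying $\Phi$ with two functions in succession amounts to applying it once with their concatenation.
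\end{enumerate}

\subsubsection*{With resampling}

Let $\bT_0$ have mass $m>0$ and let $B$ be an independent standard Brownian motion. R\'emy's diffusion is $\bT_t=\Phi(\bT_0,B|_{[0,t]})$ until the mark $x_t$ reaches the root. At that instant the mark is resampled from the mass measure conditioned to avoid the root, and the construction resumes with the later increments of $B$. Resampling instants do not accumulate~\cite[Lemma~3.2]{CM26}, and we call the intervals between them \textbf{runs}. The process is taken right-continuous. By~\ref{P:semi} it is a strong Markov process. It is also compatible with scaling: $(\alpha\cdot\bT_{t/\alpha^2})_{t\ge0}$ is R\'emy's diffusion started from $\alpha\cdot\bT_0$.

It is convenient to resample by means of birth times. Fix a measurable map from $[-m,0]$ to the initial tree which sends the Lebesgue measure to its mass measure, and say that the image of $u\le0$ is born at time $u$. The mass measure of $\bT_t$ is then the image of the Lebesgue measure on $[-m,t]$. A \textbf{draw} at time $t$ consists in choosing a birth time uniformly in $[-m,t]$, independently of the past, and in moving the mark to the corresponding point. At a resampling instant we repeat draws until the mark differs from the root. This yields the required law, even when the root is an atom.

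We write $H_t$ for the height of the mark at time $t$. This process has the same increments as $B$ within each run, and it jumps upwards at resampling instants. Hence
\begin{equation}\label{eq:HB}
H_t\ge H_s+B_t-B_s\ge B_t-B_s\qquad(0\le s\le t).
\end{equation}
Below, $(\cF_t)_{t\ge0}$ is any filtration, satisfying the usual conditions, to which the process is adapted, in which $B$ is a Brownian motion, and in which each draw is uniform given what precedes it.

\subsection{Two uniform estimates}

Although lengths are doubled repeatedly, the height of the tree is controlled by the oscillation $\osc_t(B)=\max_{[0,t]}B-\min_{[0,t]}B$, regardless of the number of resamplings.

\begin{lem}[Heights]\label{lem:height}
The function $t\mapsto\Ht(\bT_t)$ is nondecreasing and
\[\Ht(\bT_t)\le\Ht(\bT_0)+5\osc_t(B).\]
\end{lem}

\begin{proof}
Monotonicity follows from~\ref{P:old}. Let $M=\osc_t(B)$, and let $\xi$ be the last resampling instant in $[0,t]$, or $0$ if there is none.

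For a completed run, the quantity $\delta$ equals the decrease of $B$ between the two ends of the run. The values of $\delta$ for the runs before $\xi$ thus add up to $B_0-B_\xi\le M$. By~\ref{P:new}, a point born at time $u$ in a run that ends at time $\xi'\le\xi$ has height $2(B_u-B_{\xi'})\le2M$ at time $\xi'$. Together with~\ref{P:old}, this gives
\[\Ht(\bT_\xi)\le\max(\Ht(\bT_0),2M)+M.\]
On the remaining interval $[\xi,t]$ we have $\delta\le M$ and $\hat g\le2M$. The maximal height therefore increases by at most $2M$ on this interval.
\end{proof}

The second estimate shows that the remote past is rarely revisited.

\begin{lem}[Old points are rarely drawn]\label{lem:old}
There is a universal constant $C_0$ such that, for every initial tree of mass $m$, every $s\ge0$, and every $t\ge m$,
\[\P\bigl(\text{some draw after time $2t$ gives a birth time in $[-m,s]$}\bigm|\cF_t\bigr)\le C_0\,\frac{m+s}{t}.\]
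\end{lem}

\begin{proof}
Let $N$ be the number of draws in $(2t,4t]$. We first show that
\begin{equation}\label{eq:count}
\E[N\mid\cF_t]\le C_0.
\end{equation}
For $u\in[t,2t]$, set $Y_u=B_u-\min_{[t,u]}B$, and let
\[X=\frac1t\int_t^{2t}\min\Bigl(1,\frac{Y_u}{\sqrt t}\Bigr)\dd u.\]
By~\eqref{eq:HB}, \ref{P:new}, and~\ref{P:old}, the point born at time $u$ has height at least $Y_u$ at all later times. A Brownian motion started from $y\ge0$ stays positive for a duration $2t$ with probability
\[\P\bigl(|B_1|<y/\sqrt{2t}\bigr)\ge\tfrac12\min(1,y/\sqrt t),\]
by concavity and because $\P(|B_1|<1/\sqrt2)>1/2$. Up to time $4t$ the total mass is at most $5t$. Consequently each draw in $(2t,4t]$ has, given what precedes it, probability at least $X/10$ of being the last one in this interval. As $X$ is $\cF_{2t}$-measurable, we get $\E[N\mid\cF_{2t}]\le10/X$.

The variable $X$ is almost surely positive and independent of $\cF_t$, and its law does not depend on $t$. To prove~\eqref{eq:count} with $C_0=10\,\E[1/X]$, it remains to check that this expectation is finite. Cut $[t,2t]$ into $k$ intervals of equal length. On each of them, bound $Y$ from below by restarting the running minimum at the left endpoint. By scaling, this gives
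\[X\ge k^{-3/2}(X_1+\dots+X_k),\]
where the $X_i$ are independent copies of $X$. Choose $a>0$ with $\P(X\le a)\le1/2$. Then $\P(X\le ak^{-3/2})\le2^{-k}$ for every $k\ge1$, so that $\E[1/X]<\infty$.

Finally, fix $j\ge0$. Each draw in $(2^{j+1}t,2^{j+2}t]$ gives a birth time in $[-m,s]$ with conditional probability at most $(m+s)/(2^{j+1}t)$. By~\eqref{eq:count} applied at time $2^jt$, the expected number of draws in this interval given $\cF_t$ is at most $C_0$. Summing over $j$ proves the lemma.
\end{proof}

\section{The dynamics started from a Brownian tree}\label{sec:CRT}

In this section we prove that the CRT is invariant, and then Theorem~\ref{thm:gap}. Both proofs rely on the decomposition of a marked CRT along the ancestral line of its mark.

\subsection{A direct proof of invariance}

We use the following facts from~\cite[Chapter~XII]{RY99}. Let $\ito$ be It\^o's measure on positive excursions $\omega$, normalised so that the duration $\zeta$ satisfies
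\[\ito(\zeta\in\dd t)=\frac{\dd t}{\sqrt{2\pi t^3}},\qquad\text{and thus}\qquad\ito(\zeta>t)=\frac2{\sqrt{2\pi t}}.\]
\begin{itemize}
\item Given $\zeta=t$, the path $\omega$ is a Brownian excursion of duration $t$. Under $\ito(\,\cdot\mid\zeta>t)$ and given $\omega|_{[0,t]}$, it continues as a Brownian motion stopped at $0$.
\item The excursions of $B$ above its running minimum, indexed by the absolute value of this minimum, form a Poisson measure with intensity $\dd y\,\ito(\dd\omega)$.
\item (Bismut's decomposition.) Under the measure $\ito(\dd\omega)\mathbf 1_{\{0<t<\zeta\}}\dd t$, the value $\omega(t)$ is distributed as $2\dd h$ on $(0,\infty)$. Given $\omega(t)=h$, the paths $\omega(t-\cdot)$ and $\omega(t+\cdot)$ are independent Brownian motions started from $h$ and stopped at $0$.
\end{itemize}

Let $\mathbf Q_h$ be the law of the following marked tree. Take the segment $[0,h]$, rooted at $0$ and marked at $h$. For each atom $(y,\omega)$ of a Poisson measure with intensity $\mathbf 1_{[0,h]}(y)\dd y\,\ito(\dd\omega)$, graft the tree $\cT_{2\omega}$ at the point $y$.

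Apply Bismut's decomposition to $\cT_{2\omega}$ marked at the image of $t$. Given $\omega(t)=h$, the ancestral line of the mark has length $2h$. Each of the two Brownian paths grafts subtrees on it with intensity $\frac12\dd y\,\ito$, so the marked tree has law $\mathbf Q_{2h}$. Thus, for every measurable $F\ge0$,
\begin{equation}\label{eq:bismut}
\int_0^\infty\frac{\dd m}{\sqrt{2\pi m}}\,\E\bigl[F(\sqrt m\cdot\CRT)\bigr]=2\int_0^\infty\mathbf Q_{2h}(F)\dd h=\int_0^\infty\mathbf Q_h(F)\dd h.
\end{equation}

Let $\mathbf o$ be the one-point tree with no mass, and set $\bM_t=\Phi(\mathbf o,\omega|_{[0,t]})$ for $t\le\zeta$. The next lemma is in the spirit of the classical relations between the meander and the excursion, for which see~\cite{BP94}.

\begin{lem}[The meander builds a marked CRT]\label{lem:meander}
For every $t>0$, under $\ito(\,\cdot\mid\zeta>t)$, the tree $\bM_t$ is a marked CRT of mass $t$.
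\end{lem}

\begin{proof}
The tree $\bM_t$ is coded by
\[u\in[0,t]\longmapsto\min_{[u,t]}\omega+2\Bigl(\omega(u)-\min_{[u,t]}\omega\Bigr).\]
It therefore consists of a segment of length $\omega(t)$, from the root to the mark, which carries the trees coded by twice the excursions of $\omega(t-\cdot)$ above its running minimum. By Bismut's decomposition and~\eqref{eq:bismut},
\[\int_0^\infty\ito\bigl(F(\bM_t)\mathbf 1_{\{\zeta>t\}}\bigr)\dd t=2\int_0^\infty\mathbf Q_h(F)\dd h=\int_0^\infty\ito(\zeta>t)\,\E\bigl[F(\sqrt t\cdot\CRT)\bigr]\dd t.\]
In both outer integrals, the variable $t$ is the mass of the tree. Disintegrating with respect to the mass proves the claim for almost every $t$, and scaling extends it to every $t$.
\end{proof}

We now recover~\cite[Equation~(1.2)]{CM26}, along with the continuum counterpart of~\cite[Lemma~2.3]{CM26}.

\begin{prop}[Invariance]\label{prop:invariance}
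Let $\bT_0$ be a marked CRT of mass $m$. Then $(m+\xi_n)_{n\ge1}$ is a Poisson process on $(m,\infty)$ with intensity $\dd s/(2s)$. Given $\xi_1,\dots,\xi_n$, the tree $\bT_{\xi_n}$ is a marked CRT of mass $m+\xi_n$. For every $t\ge0$, the tree $\bT_t$ is a marked CRT of mass $m+t$.
\end{prop}

\begin{proof}
Work under $\ito(\,\cdot\mid\zeta>m)$. By Lemma~\ref{lem:meander} and the Markov property of $\ito$, we may take $\bT_0=\bM_m$ and drive the first run by $\omega(m+\cdot)-\omega(m)$. Then $\xi_1=\zeta-m$ and, by~\ref{P:semi}, $\bT_t=\bM_{m+t}$ for $t<\xi_1$. This has three consequences.
\begin{itemize}
\item We have $\P(\xi_1>t)=\sqrt{m/(m+t)}=\exp(-\int_m^{m+t}\frac{\dd s}{2s})$.
\item Given $\xi_1>t$, the tree $\bT_t$ is a marked CRT of mass $m+t$, by Lemma~\ref{lem:meander} again.
\item The tree $\bM_\zeta$ is coded by $2\omega$. Hence, given $\xi_1$ and after resampling, $\bT_{\xi_1}$ is a marked CRT of mass $m+\xi_1$.
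\end{itemize}
The first two claims follow by induction from the first and third points. The second point then shows that, given $\xi_1,\dots,\xi_n$ and the event $\{\xi_n\le t<\xi_{n+1}\}$, the tree $\bT_t$ is a marked CRT of mass $m+t$. Summing over $n$ gives the last claim.
\end{proof}

\subsection{The spectral gap}

A complete run adds an independent Poisson forest to the one already grafted on the ancestral line of the mark. If these two forests had the same law, the first would explain at most half of the variance of any function of their union; this is the principle behind~\cite{DKS01}. Fixing the mass biases the first forest, and we handle this bias with an auxiliary variable. This subsection is not used in Section~\ref{sec:coupling}.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The chain is Markov by scaling, and stationary by Proposition~\ref{prop:invariance}. It suffices to show that, for every centred square-integrable function $f$,
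\begin{equation}\label{eq:onestep}
\E\bigl[\E[f(\bS_{\xi_1})\mid\bS_0]^2\bigr]\le\tfrac23\,\E[f(\bS_{\xi_1})^2].
\end{equation}
Averaging $f$ over the position of the mark does not change the left side and does not increase the right side. We may therefore assume that $f$ does not depend on the mark. We extend it to trees of any positive mass by scale invariance.

\medskip\noindent\textsc{Step 1: an auxiliary variable.}
Let $\mathbf P$ be the law of a Poisson measure $\Pi$ with intensity $\mathbf 1_{[0,1]}(y)\dd y\,\ito(\dd\omega)$. Let $M$ be the total duration of its excursions, so that $\mathbf P(\e^{-\lambda M})=\e^{-\sqrt{2\lambda}}$. Let $\bA_\ell(\Pi)$ be the segment $[0,\ell]$, marked at $\ell$, with $\cT_{2\omega}$ grafted at $\ell y$ for each atom $(y,\omega)$ of $\Pi$. Note that $h\cdot\bA_1(\Pi)$ has law $\mathbf Q_h$ and mass $h^2M$.

Apply~\eqref{eq:bismut} to the product of a scale-invariant function and the indicator that the mass is at most $1$. We find that, up to scaling, $\CRT$ is distributed as $\bA_1(\Pi)$ under $\sqrt{\pi/(2M)}\,\mathbf P(\dd\Pi)$. This is the second marginal of the probability measure
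\[\e^{-\theta^2M/2}\,\mathbf 1_{\{\theta>0\}}\dd\theta\,\mathbf P(\dd\Pi).\]
From now on $(\theta,\Pi)$ has this law. Then $\theta$ is exponential with mean $1$. Given $\theta$, the measure $\Pi$ is Poisson with intensity $\e^{-\theta^2\zeta/2}\mathbf 1_{[0,1]}(y)\dd y\,\ito(\dd\omega)$.

Started from $\bA_1(\Pi)$, the first run produces the tree $\bA_2(\Pi+\Pi')$, apart from its mark, where $\Pi'$ has law $\mathbf P$ and is independent of $(\theta,\Pi)$. Set
\[G=f(\bA_2(\Pi+\Pi')),\qquad F=\E[G\mid\Pi]=\E[G\mid\theta,\Pi],\qquad u(\theta)=\E[F\mid\theta].\]
These variables are centred, and~\eqref{eq:onestep} follows if $\E[F^2]\le\frac23\E[G^2]$.

\medskip\noindent\textsc{Step 2: symmetry given $\theta$.}
Given $\theta$, split $\Pi'$ by thinning into two independent Poisson measures $\Pi'_1$ and $\Pi'_2$, where $\Pi'_1$ has the same intensity as $\Pi$. The variable $G$ is symmetric in $\Pi$ and $\Pi'_1$. Given $\theta$, the projections of $G-u(\theta)$ on the centred functions of $\Pi$ and on those of $\Pi'_1$ are thus orthogonal and of equal norm. Hence $2\Var(F\mid\theta)\le\Var(G\mid\theta)$. Taking expectations,
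\begin{equation}\label{eq:sym}
2\,\E[F^2]\le\E[G^2]+\E[u(\theta)^2].
\end{equation}

\medskip\noindent\textsc{Step 3: the influence of $\theta$.}
We have $u(q)=\mathbf P(F\e^{q-q^2M/2})$. This integral converges absolutely for almost every $q>0$, hence for every $q>0$ by monotonicity, and it is a smooth function of $q$. Differentiating gives
\[u'(q)=\E[F\,(1-qM)\mid\theta=q].\]
Given $\theta=q$, the variable $M$ has Laplace transform $\exp(q-\sqrt{q^2+2\lambda})$, hence mean $q^{-1}$ and variance $q^{-3}$. By the Cauchy--Schwarz inequality, $q\,u'(q)^2\le\Var(F\mid\theta=q)$.

We now use the usual weighted Poincar\'e inequality for the exponential law. From $(u(b)-u(a))^2\le(b-a)\int_a^bu'(q)^2\dd q$ and $\iint_{0<a<q<b}(b-a)\e^{-a-b}\dd a\dd b=q\e^{-q}$, we obtain
\[\E[u(\theta)^2]=\iint_{0<a<b}(u(b)-u(a))^2\e^{-a-b}\dd a\dd b\le\E[\theta\,u'(\theta)^2]\le\E[F^2]-\E[u(\theta)^2].\]
Therefore $\E[u(\theta)^2]\le\frac12\E[F^2]$, and~\eqref{eq:sym} yields $\frac32\E[F^2]\le\E[G^2]$.
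\end{proof}

\section{Two diffusions can stay at bounded distance}\label{sec:coupling}

In this section we prove Theorems~\ref{thm:coupling} and~\ref{thm:rate} and Corollary~\ref{cor:expo}. We consider two diffusions with the same initial mass $m$, and we put a prime on everything that refers to the second one. The \textbf{scale} of the pair at time $t$ is
\[R_t=\max\bigl(\sqrt{m+t},\,\Ht(\bT_t),\,\Ht(\bT'_t)\bigr).\]
It is nondecreasing in $t$. The coupling consists of successive attempts, each performed at the current scale.

\subsection{One attempt}

Throughout this subsection we assume that $R_0\le1$.

\begin{defi}[Attempt]\label{def:attempt}
Run the two diffusions independently until time $\min(\tau,2)$, where
\[\tau=\inf\{t\ge0\colon H_t=H'_t\ge1\}\]
is the \textbf{meeting time}. If no meeting has occurred by time $2$, set $\eta=2$. Otherwise, from time $\tau$ onwards, give the second diffusion the same Brownian increments as the first, and the same birth time at each draw. Continue up to and including the first draw that gives a birth time in $[-m,\tau]$. Let $\eta$ be the instant of this draw, with $\eta=\infty$ if there is none. Any further draws needed at time $\eta$ are made independently.

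We call $\eta$ the \textbf{failure time}, and we say that the attempt \textbf{succeeds} if $\eta=\infty$.
\end{defi}

The next lemma shows in particular that the two processes need their draws at the same instants between $\tau$ and $\eta$, so the definition makes sense. Since their masses are equal, a common birth time is uniform on the correct interval for both.

For $t\ge\tau$, let $\cN_t\subset\cT_t$ consist of the points of the segment $\llbracket\rho,x_\tau\rrbracket$ and the points born during $(\tau,t]$. Define $\cN'_t$ in the same way.

\begin{lem}[A common subtree]\label{lem:common}
Suppose that $\tau\le2$ and let $t\in[\tau,\eta)$. Then $\cN_t$ and $\cN'_t$ are closed subtrees which contain the current marks. There is an isometry between them that matches the roots, the marks, and the points born at time $u$ for every $u\in(\tau,t]$. Every point of $\cT_t$ lies within distance $R_\tau$ of $\cN_t$, and likewise in the second tree.
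\end{lem}

\begin{proof}
At time $\tau$, both subtrees are segments of length $H_\tau$ from the root to the mark, and the claims are clear.

Suppose that the claims hold at a time $s$, which is either $\tau$ or a resampling instant in $(\tau,\eta)$. The marks have the same height and the driving increments are the same, so the current run ends at the same instant in both processes. During this run, by~\ref{P:local}, we have $\cN_t=\Phi(\cN_s,g)$ and $\cN'_t=\Phi(\cN'_s,g)$ for the same function $g$, and the distances from the other points to these subtrees do not change. The claims thus persist until the end of the run.

If the run ends before $\eta$, then all the draws made at that instant give birth times larger than $\tau$. The corresponding points are matched by the isometry. In particular one of them is the root if and only if the other is, and the new marks are matched. We conclude by induction on the runs.
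\end{proof}

For the purposes of this subsection, let the two processes continue independently after time $\eta$. Each of them is R\'emy's diffusion in the joint filtration $(\cF_t)_{t\ge0}$. Indeed $B'$ is obtained by switching at stopping times between the increments of independent Brownian motions, and every draw is uniform given the past. By Lemma~\ref{lem:height}, there is a universal constant $C_1$ such that
\begin{equation}\label{eq:ER}
\E[R_t]\le C_1\sqrt t\qquad(t\ge1).
\end{equation}

\begin{prop}[An attempt may succeed]\label{prop:success}
There is a universal constant $c>0$ such that $\P(\eta=\infty)\ge c$. Moreover $\P(2t<\eta<\infty)\le3C_0/t$ for every $t\ge1$.
\end{prop}

\begin{proof}
For $t\ge1$, let $O_t$ be the event that the first diffusion draws a birth time in $[-m,2]$ after time $2t$. Since $m\le1$, Lemma~\ref{lem:old} gives
\begin{equation}\label{eq:Ot}
\P(O_t\mid\cF_t)\le3C_0/t.
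\end{equation}
The second claim follows because $\{2t<\eta<\infty\}\subset O_t$. We prove the first one in two steps.

\medskip\noindent\textsc{Step 1: the heights meet.}
To bound $\P(\tau\le2)$ from below, we may let the two diffusions run independently on the whole of $[0,2]$. Require first that $B_1,B'_1\ge2$ and that $\osc_1(B),\osc_1(B')\le3$. By~\eqref{eq:HB} and Lemma~\ref{lem:height}, both $H_1$ and $H'_1$ then lie in $[2,16]$. Say that $H_1\le H'_1$, the other case being symmetric. Require next that
\[\min_{[1,2]}B>B_1-1,\qquad\min_{[1,2]}B'>B'_1-1,\qquad B_2-B_1\ge14,\qquad B'_2-B'_1\le0.\]
Then both heights are continuous and larger than $1$ on $[1,2]$, and $H_2\ge H'_2$. They must therefore meet in this interval. The probability of all these requirements is a universal constant $c_1>0$, so $\P(\tau\le2)\ge c_1$.

\medskip\noindent\textsc{Step 2: no old point is ever drawn.}
Fix $K=\max(3,9C_0)$. Let $A\in\cF_K$ be the event that
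\[\tau\le2,\qquad\min_{[\tau,K]}B>B_\tau-1,\qquad B_K-B_\tau\ge\sqrt K.\]
On $\{\tau\le2\}$ the duration $K-\tau$ lies in the compact interval $[1,K]$. The strong Markov property thus gives $\P(A)\ge c_1c_2$ for a universal $c_2>0$. Since $H_\tau\ge1$, on the event $A$ there is no draw in $(\tau,K]$, and $H_K\ge\sqrt K$.

Given $\cF_K$ and on $A$, the probability that there is no draw in $(K,2K]$ is at least $\P(|B_1|<1)>2/3$. By~\eqref{eq:Ot}, the conditional probability of $O_K$ is at most $1/3$. If there is no draw in $(\tau,2K]$ and $O_K$ does not occur, then $\eta=\infty$. Hence $\P(\eta=\infty)\ge c_1c_2/3$.
\end{proof}

A failed attempt may increase the scale. For a small enough moment, this is outweighed by the chance of success.

\begin{cor}[The cost of a failure]\label{cor:cost}
There are universal constants $p_0\in(0,1/2)$ and $\gamma<1$ such that
\[\E\bigl[R_\eta^{p_0}\mathbf 1_{\{\eta<\infty\}}\bigr]\le\gamma.\]
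\end{cor}

\begin{proof}
Split according to the dyadic interval that contains $\eta$, and apply the Cauchy--Schwarz inequality:
\[\E\bigl[R_\eta^{1/2}\mathbf 1_{\{\eta<\infty\}}\bigr]\le\E[R_2]^{1/2}+\sum_{k\ge1}\E[R_{2^{k+1}}]^{1/2}\,\P(2^k<\eta<\infty)^{1/2}.\]
By~\eqref{eq:ER} and Proposition~\ref{prop:success}, the $k$'th term is $O(2^{k/4}2^{-k/2})$. The right side is thus bounded by a universal constant $C_2$. For $p\in(0,1/2)$, H\"older's inequality then gives
\[\E\bigl[R_\eta^p\mathbf 1_{\{\eta<\infty\}}\bigr]\le C_2^{2p}(1-c)^{1-2p}.\]
This tends to $1-c<1$ as $p\to0$.
\end{proof}

\subsection{Proof of the coupling theorem}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Here $m=1$ and $R_0=D$.

\medskip\noindent\textsc{Step 1: repeating the attempts.}
Set $\sigma_0=0$. Suppose that the pair has been constructed up to a finite stopping time $\sigma_k$. Multiplying both trees by $1/R_{\sigma_k}$ gives a pair of scale $1$, with equal masses and with marks different from the roots. Perform an attempt from this pair, with fresh randomness, and scale it back. If $\tau_k$ and $\eta_k$ are its meeting and failure times, set
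\[\sigma_{k+1}=\sigma_k+R_{\sigma_k}^2\,\eta_k.\]
Once some $\sigma_k$ is infinite, so are all the following ones. By scaling and the strong Markov property, each of the two resulting processes is R\'emy's diffusion in the joint filtration.

Each attempt succeeds with conditional probability at least $c$. Hence there is almost surely an index $J$ with $\sigma_J<\infty=\sigma_{J+1}$. Define
\[\Sigma=\sigma_J+R_{\sigma_J}^2\,\tau_J\qquad\text{and}\qquad Z=2R_\Sigma.\]
Then $Z\ge\sqrt{1+\Sigma}$, and Lemma~\ref{lem:common}, applied to the successful attempt, proves~(i).

\medskip\noindent\textsc{Step 2: the moment bound.}
By Corollary~\ref{cor:cost}, scaling, and induction,
\[\E\bigl[R_{\sigma_k}^{p_0}\mathbf 1_{\{\sigma_k<\infty\}}\bigr]\le\gamma^k\,\E[D^{p_0}].\]
Let $\sigma_k^+=\sigma_k+2R_{\sigma_k}^2$. Lemma~\ref{lem:height}, applied from time $\sigma_k$, gives $\E[R_{\sigma_k^+}^{p_0}\mid\cF_{\sigma_k}]\le C_3R_{\sigma_k}^{p_0}$ on $\{\sigma_k<\infty\}$, for a universal $C_3$. Since $\Sigma\le\sigma_J^+$,
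\[\E[R_\Sigma^{p_0}]\le\sum_{k\ge0}\E\bigl[R_{\sigma_k^+}^{p_0}\mathbf 1_{\{\sigma_k<\infty\}}\bigr]\le\frac{C_3}{1-\gamma}\,\E[D^{p_0}].\]

\medskip\noindent\textsc{Step 3: the distance between the trees.}
Let $t\ge\Sigma$. Identify the subtrees $\cN_t$ and $\cN'_t$ of the successful attempt, and let $\pi$ and $\pi'$ be the nearest-point projections of the two trees on this common subtree. By Lemma~\ref{lem:common}, for all $a,b\in\cT_t$,
\[0\le d(a,b)-d(\pi(a),\pi(b))\le2R_\Sigma,\]
and likewise in the second tree. The correspondence $\mathcal C=\{(a,a')\colon\pi(a)=\pi'(a')\}$ therefore has distortion at most $2R_\Sigma$. It contains the pair of roots and the pair of marks.

Let $\nu$ be the image of the Lebesgue measure on $(\Sigma,t]$ under the map that sends $u$ to the pair of points born at time $u$. This measure is carried by $\mathcal C$. Each of its marginals differs from the corresponding mass measure by a measure of total mass $1+\Sigma\le R_\Sigma^2$. As $R_\Sigma\ge1$, we obtain
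\[\dghp(\bT_t,\bT'_t)\le\max(R_\Sigma,2R_\Sigma^2)\le Z^2.\]
After rescaling, and because $(1+\Sigma)/(1+t)\le1$, we obtain
\[\dghp(\bS_t,\bS'_t)\le\max\Bigl(\frac{R_\Sigma}{\sqrt{1+t}},\,2\,\frac{1+\Sigma}{1+t}\Bigr)\le\frac{2R_\Sigma}{\sqrt{1+t}}=\frac Z{\sqrt{1+t}}.\]

For $t<\Sigma$, both trees have diameter at most $2R_\Sigma$. Take the full product as the correspondence, and let $\nu$ be the product of the two mass measures divided by their common total mass. This gives the bounds $R_\Sigma$ and $R_\Sigma/\sqrt{1+t}$ for the two distances, and completes the proof of~(ii).
\end{proof}

\subsection{The rate and its optimality}

Let $\bT_0$ have mass $1$ and height at most $D$, where $D\ge1$. Apply Theorem~\ref{thm:coupling} with $\bT'_0=\CRT$. By Proposition~\ref{prop:invariance}, each $\bS'_t$ has the law of $\CRT$. Since the height of the CRT has finite mean, we have
\begin{equation}\label{eq:ZCRT}
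\E[Z^{p_0}]\le C_4D^{p_0}
\end{equation}
for a universal constant $C_4$.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The upper bound in~\eqref{eq:twosided} follows from~\eqref{eq:ZCRT}, Theorem~\ref{thm:coupling}(ii), and Jensen's inequality.

We turn to~\eqref{eq:lower}, where we may assume that $\varepsilon<1/34$. Set $h=r/\sqrt{1+t}$. By~\ref{P:old}, the tree $\bS_t$ has two points $a,b$ of height at least $h$ with $d(a,b)=\Ht(a)+\Ht(b)$. Suppose that $\dghp(\bS_t,\CRT)<\varepsilon h$. Then there is a correspondence of distortion at most $2\varepsilon h$ that contains the pair of roots. It matches $a$ and $b$ with points $a'$ and $b'$ of the CRT such that
\[\Ht(a'),\Ht(b')\ge\frac h2\qquad\text{and}\qquad\Ht(a'\wedge b')=\frac{\Ht(a')+\Ht(b')-d(a',b')}2\le3\varepsilon h.\]
The excursion $\ex$ therefore visits the level $h/4$, then the lower level $3\varepsilon h/2$, and then the level $h/4$ again. Either $\ex$ or its time reversal, which has the same law, completes the first two of these visits by time $1/2$.

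Now $\ex$ is a three-dimensional Bessel bridge from $0$ to $0$~\cite[Chapter~XII]{RY99}. On $[0,1/2]$, its law thus has density $2^{3/2}\exp(-\beta_{1/2}^2)\le2^{3/2}$ with respect to that of a three-dimensional Bessel process $\beta$ started from $0$. After reaching a level $y$, the process $\beta$ returns to a level $z<y$ with probability $z/y$. Here this ratio is $6\varepsilon$, so the probability in~\eqref{eq:lower} is at most $2\cdot2^{3/2}\cdot6\varepsilon\le34\varepsilon$.

Finally, let $\bT_0$ be the segment $[-D,D]$ with its uniform probability measure, rooted at $0$ and marked at $D$. Apply~\eqref{eq:lower} with $r=D$ and $\varepsilon=1/68$. Under every coupling, the distance is at least $D/(68\sqrt{1+t})$ with probability at least $1/2$. This gives the lower bound in~\eqref{eq:twosided}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:expo}]
By Theorem~\ref{thm:coupling}(ii), the left side in~(i) is at most
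\[\E\Bigl[\min\Bigl(1,\frac Z{\sqrt{1+t}}\Bigr)\Bigr]\le\frac{\E[Z^{p_0}]}{(1+t)^{p_0/2}}.\]
For~(ii), sample the $k$ points in $\bS_t$ and in $\bS'_t$ using the same $k$ independent uniform birth times in $[-1,t]$. If all of them exceed $\Sigma$, then the two matrices are equal by Lemma~\ref{lem:common}. The probability that this fails is at most
\[\E\Bigl[\min\Bigl(1,k\,\frac{1+\Sigma}{1+t}\Bigr)\Bigr]\le\Bigl(\frac k{1+t}\Bigr)^{p_0/2}\E[Z^{p_0}].\]
In both cases we conclude by~\eqref{eq:ZCRT}.
\end{proof}

\end{document}
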